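\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{defn}[thm]{\sc Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Embedding subcritical energy sublevels]{Symplectic embeddings of energy sublevels below the Ma\~n\'e critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that below the Ma\~n\'e critical value, differential topology is the only obstruction to embedding an energy sublevel symplectically into the Euclidean space of the same dimension. Let $M$ be a closed manifold of dimension $n\geq4$, let $H$ be a Tonelli Hamiltonian on $T^*M$, and let $c_u$ be the critical value of its lift to the universal cover. We show that if $M$ has a totally real embedding in $\C^n$, then $\{H\leq k\}$ embeds symplectically in $\C^n$ for every $k<c_u$. The condition on $M$ is necessary once the sublevel meets every fibre. When $\pi_1(M)$ is amenable this settles the embedding problem for all such energies: from $c_u$ onwards the sublevel embeds if and only if $M$ has a Lagrangian embedding. We also show that for $n\geq3$, every non-zero exact $2$-form on a closed totally real submanifold of $\C^n$ of dimension $n$ is induced by some embedding into $\C^n$. By Gromov's theorem this can fail for the zero form.
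\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n$, and give $T^*M$ the symplectic form $d\lambda$, where $\lambda=p\,dq$. Let $H:T^*M\to\R$ be a \emph{Tonelli Hamiltonian}: a smooth function that is fibrewise superlinear and has positive definite fibrewise Hessian. For $k\in\R$ put
\[
W_k:=\{H\leq k\}.
\]
The main example is $H(q,p)=\frac12|p-\theta_q|^2+U(q)$, which describes a charged particle subject to the exact magnetic field $d\theta$ and the potential $U$.

Three energies $e_0\leq c_u\leq c_0$ are attached to $H$. The first is the least $k$ for which $W_k$ meets every fibre. The other two are \emph{Ma\~n\'e's critical value} of the universal cover and the \emph{strict critical value}; we recall their definitions in Section \ref{sec:prelim}. For a magnetic field $d\theta\neq0$ with no potential one has $0=e_0<c_u$.

We say that a compact subset of $T^*M$ \emph{embeds} if it has an open neighbourhood admitting a symplectic embedding into the standard $(\C^n,\omega_0)$. This paper is concerned with the following problem: \emph{for which $k$ does $W_k$ embed?} When it does, the dynamics at all energies up to $k$ is that of a Hamiltonian system on $\R^{2n}$.

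For large $k$ the sublevel contains a Lagrangian copy of $M$, so the problem is rigid. For instance, Gromov's theorem \cite{Gr85} rules out an embedding if $H^1(M;\R)=0$. It has long been expected that such rigidity disappears below $c_u$. Laudenbach and Sikorav \cite{LS} and Polterovich \cite{Po} proved that very low magnetic levels are displaceable when $\chi(M)=0$. Contreras \cite{Co} found contractible closed orbits on almost every level below $c_u$, as Hofer--Zehnder and Struwe had done for compact levels in $\R^{2n}$. Cieliebak, Frauenfelder and Paternain \cite{CFP} proposed $c_u$ as the dividing line between displaceable and non-displaceable levels, and confirmed this in homogeneous examples. Our problem is the counterpart of theirs for embeddings.

The closest embedding results are of two kinds. Gromov's $h$-principles for embeddings \cite{Gr86,EMi}, and their extension in \cite{CP}, apply to submanifolds that fit inside a symplectic submanifold of positive codimension. This is impossible for an $n$-manifold in $\C^n$ as soon as the induced form vanishes at one point. On the other hand, Eliashberg and Murphy \cite{EM} proved an $h$-principle for embeddings of flexible Weinstein domains, and Lazarev \cite{La} showed that $T^*M$ contains such a domain with smoothly trivial complement. However, a subcritical sublevel does not come with a Liouville structure. We know of no earlier general embedding result for the range $e_0\leq k<c_u$.

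Recall that an $n$-dimensional submanifold of $\C^n$ is \emph{totally real} if none of its tangent spaces contains a complex line. Our main result is the following.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected manifold of dimension $n\geq4$, and let $H$ be a Tonelli Hamiltonian on $T^*M$.
\begin{enumerate}
\item Let $k\geq c_0$. Then $W_k$ embeds if and only if $M$ has a Lagrangian embedding in $\C^n$.
\item Let $k<c_u$. If $M$ has a totally real embedding in $\C^n$, then $W_k$ embeds. If $k\geq e_0$, the converse also holds.
\end{enumerate}
\end{thm}

The first statement is elementary and is included for contrast. The new content is the existence part of the second. Its hypothesis is purely topological. For example, if $M$ is orientable and $n$ is even, it holds exactly when $TM\otimes\C$ is trivial and $\chi(M)=0$ \cite{Au,Fo}.

Fathi and Maderna \cite{FM} proved that $c_u=c_0$ whenever $\pi_1(M)$ is amenable. In that case Theorem \ref{thm:main} covers every $k\geq e_0$, and the critical value acquires a description as an embedding threshold.

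\begin{cor}\label{cor:amenable}
Let $n\geq4$ and let $\pi_1(M)$ be amenable. Suppose that $M$ has a totally real embedding in $\C^n$ but no Lagrangian one. Then for every Tonelli Hamiltonian, $W_k$ embeds if and only if $k<c_u$.
\end{cor}

Lagrangian embeddings are excluded whenever $H^1(M;\R)=0$. Thus the corollary applies, for instance, to $S^3\times S^3$; see \cite{AR} for a totally real embedding of $S^3$.

The same proof answers a question that makes no reference to dynamics: which $2$-forms on $M$ are induced by embeddings into $\C^n$? Here dimension three is allowed.

\begin{thm}\label{thm:forms}
Let $M$ be a closed connected manifold of dimension $n\geq3$ with a totally real embedding in $\C^n$. If $\sigma$ is an exact $2$-form on $M$ that is not identically zero, then there is an embedding $\iota:M\to\C^n$ with $\iota^*\omega_0=\sigma$.
\end{thm}

The form $\sigma$ may be supported in an arbitrarily small ball. Every closed orientable $3$-manifold has a totally real embedding in $\C^3$ \cite{Fo}. Hence on $S^3$, for example, the zero form is the only closed $2$-form that is not induced by an embedding into $\C^3$.

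\begin{rem*}
Both existence statements are deduced from Theorem \ref{thm:stronger}, which applies to compact sets that need not be fibrewise convex. Two cases of the embedding problem remain open here. We say nothing about $c_u\leq k<c_0$, a range that can be non-empty when $\pi_1(M)$ is not amenable \cite{PP}. In dimension three we treat only those sublevels that have an unknotted loop of negative action; these include all sufficiently low sublevels of a non-zero exact magnetic field without potential.
\end{rem*}

We now outline the argument. A Lagrangian immersion $j:M\to\C^n$ extends to a symplectic immersion of a neighbourhood of the zero section. After rescaling, this immersion is defined on any given compact set $W\subset T^*M$. It can fail to be injective on $W$ only near the double points of $j$.

Suppose that $j$ identifies two loops $a$ and $b$ cleanly and has no other double points. In the limit of the rescaling, covectors over $a(t)$ and $b(t)$ can collide only if they take the same value on $\dot a(t)$ and $\dot b(t)$ respectively. Below $c_u$ there is a contractible loop of negative action. We take $a$ to be this loop and $b$ to be very short. After a change of gauge the two ranges of values are then disjoint for every $t$, so no collision occurs. This plays the role of the usual displacement of a clean circle by a closed $1$-form, which is unavailable here because $a$ is contractible.

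The immersion $j$ comes from the theory of Lagrangian caps \cite{EM}. We follow the strategy of Ekholm, Eliashberg, Murphy and Smith \cite{EEMS}, who create a loose Legendrian link at the cost of a double point and then cap it off. In our version the cost is a single clean circle.

\section{Preliminaries}\label{sec:prelim}

\subsection*{The setup}

We write $\T=\R/\mathbb{Z}$ and $\lambda_0=\frac12\sum(x_i\,dy_i-y_i\,dx_i)$, so that $\omega_0=d\lambda_0$. We fix a Riemannian metric on $M$. An \emph{unknot} is an embedding $\T\to M$ that extends to a smooth embedding of the closed $2$-disc. We use two standard facts from differential topology \cite{Hi}.
\begin{itemize}
\item If $n\geq3$, any two embeddings of the closed $2$-disc into a connected $n$-manifold are related by a compactly supported ambient isotopy.
\item If $n\geq4$, homotopic embeddings $\T\to M$ are ambient isotopic. In particular, every contractible embedded loop is an unknot.
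\end{itemize}

Let $j:M\to\C^n$ be a Lagrangian immersion. By Weinstein's neighbourhood theorem it extends to a symplectic immersion $J$ of a neighbourhood of the zero section of $T^*M$. For $\varepsilon>0$ set
\begin{equation}\label{eq:rescale}
J_\varepsilon(q,p):=\varepsilon^{-1/2}J(q,\varepsilon p).
\end{equation}
Then $J_\varepsilon^*\omega_0=d\lambda$, and for small $\varepsilon$ the map $J_\varepsilon$ is defined near any given compact set.

\subsection*{Ma\~n\'e's critical values}

Let $\tilde H$ be the lift of $H$ to the cotangent bundle of the universal cover $\tilde M$. Define
\[
e_0:=\max_{q}\min_{p}H(q,p),\qquad
c_u:=\inf_{u}\sup_{q\in\tilde M}\tilde H(q,d_qu),\qquad
c_0:=\inf_{\eta}\max_{q\in M}H(q,\eta_q),
\]
where $u$ ranges over smooth functions on $\tilde M$ and $\eta$ over smooth closed $1$-forms on $M$. Let $L:TM\to\R$ be the Legendre transform of $H$. Then
\begin{equation}\label{eq:fenchel}
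p(v)\leq L(q,v)+H(q,p)
\end{equation}
for all $v\in T_qM$ and $p\in T_q^*M$. The first statement below is the equivalence of the above definition of $c_u$ with Ma\~n\'e's original one; see \cite{CIPP} and \cite[Appendix A]{BP}. The second is \cite[Theorem 1.5]{FM}.

\begin{lem}\label{lem:mane}
\begin{enumerate}
\item If $k<c_u$, there are $T>0$ and a smooth contractible loop $\gamma:\T\to M$ with
\begin{equation}\label{eq:negative}
\int_0^1T\bigl(L(\gamma,\dot\gamma/T)+k\bigr)\,dt<0.
\end{equation}
\item If $\pi_1(M)$ is amenable, then $c_u=c_0$.
\end{enumerate}
\end{lem}

\subsection*{Totally real and Lagrangian immersions}

Let $f$ be an immersion of a connected $n$-manifold into a $2n$-manifold with finitely many double points, all transverse. Whitney's index $I(f)$ is the number of double points. It is counted with signs if $n$ is even and the domain is orientable, and modulo $2$ otherwise. For closed domains it is invariant under regular homotopy. We need the following $h$-principles; see \cite{Gr86,Le,EMi}.

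\begin{thm}\label{thm:gromov}
\begin{enumerate}
\item \emph{(Gromov)} Let $e:M\to\C^n$ be an embedding such that $de$ is homotopic, through fibrewise injective bundle maps, to a bundle map with totally real image. Then $M$ has a totally real embedding in $\C^n$.
\item \emph{(Gromov, Lees)} Every totally real immersion $M\to\C^n$ is regularly homotopic to an exact Lagrangian immersion.
\end{enumerate}
\end{thm}

\subsection*{Loose Legendrians and caps}

Assume $n\geq3$ and put $m=n-1$. Give $J^1\R^m$ the contact form $\alpha=dz-y\,dx$. Let $\Lambda_{\rm cu}\subset J^1\R^m$ be the Legendrian whose front consists of the two branches $z=\pm h(x)$, where $h(x)=x_1^{3/2}$ and $x_1\geq0$. Every point of a Legendrian submanifold has a neighbourhood in which the pair is contactomorphic to $(J^1\R^m,\Lambda_{\rm cu})$; see \cite[Section 2]{EM} and \cite[Section 2.1]{EEMS}.

Let $N\subset\{x_1>0\}$ be a non-empty compact domain with smooth boundary. Choose $\phi\geq0$, compactly supported in $\{x_1>0\}$, such that on this half-space $2h-\phi$ is a Morse function with regular value $0$ and $N=\{2h-\phi\leq0\}$. Replacing the lower branch $-h$ by $\phi-h$ produces the \emph{$N$-stabilization} of the Legendrian. We do not need the definition of a \emph{loose} Legendrian. We use only that looseness is invariant under Legendrian isotopy, together with the next two theorems.

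\begin{thm}[{Murphy \cite{Mu}; see \cite[Remark 2.4]{EEMS}}]\label{thm:loose}
The $N$-stabilization of a connected Legendrian of dimension at least two is loose.
\end{thm}

\begin{thm}[{Eliashberg--Murphy \cite[Theorem 2.3]{EM}}]\label{thm:caps}
Let $n\geq3$, let $q_0\in M$, and let $f:M\setminus\{q_0\}\to\C^n\setminus\{0\}$ be a proper exact Lagrangian immersion with finitely many double points, all transverse. Suppose that near $q_0$ the map $f$ parametrizes the tip of the cone over a loose Legendrian sphere in $S^{2n-1}$, and that $I(f)=0$. Then there is a Lagrangian embedding $M\setminus\{q_0\}\to\C^n\setminus\{0\}$ that agrees with $f$ outside a compact set.
\end{thm}

This is the case $X=\C^n\setminus\{0\}$ of the cited theorem. For $n=3$ that theorem also requires the complement of the image to have infinite Gromov width. This holds here because the image is bounded.

\section{Lagrangian immersions with a double circle}

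\begin{defn}
Let $a,b:\T\to M$ be disjoint embedded loops. A Lagrangian immersion $j:M\to\C^n$ has the \emph{double circle} $(a,b)$ if:
\begin{enumerate}
\item two distinct points have the same image under $j$ if and only if they are $a(t)$ and $b(t)$ for some $t\in\T$;
\item $dj(T_{a(t)}M)\cap dj(T_{b(t)}M)$ is one-dimensional for every $t\in\T$.
\end{enumerate}
\end{defn}

The goal of this section is the following result.

\begin{thm}\label{thm:circle}
Suppose that $n\geq3$ and that $M$ has a totally real embedding in $\C^n$. Let $a$ and $b$ be unknots bounding disjoint embedded discs. Then some Lagrangian immersion $M\to\C^n$ has the double circle $(a,b)$.
\end{thm}

\subsection*{A local model}

We construct a family of deformations of $\R^n\setminus\{0\}\subset\C^n$. The use of generating functions follows \cite[Section 3.1]{EEMS}.

Let $\Lambda_0=\R^n\cap S^{2n-1}$. Choose a contact embedding $\kappa:J^1\R^m\to S^{2n-1}$ with $\kappa^{-1}(\Lambda_0)=\Lambda_{\rm cu}$. Composing with $(x,y,z)\mapsto(x,-y,-z)$ if necessary, we may assume that $\kappa^*\lambda_0=\rho\alpha$ with $\rho>0$.

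Fix a closed ball $O\subset\{x_1>0\}$. Let $g$ be a function that is positive on $\{x_1>0\}$, equals $1$ on $O$, and equals $h$ outside a compact subset of $\{x_1>0\}$. Linear interpolation between the fronts $\pm h$ and $\pm g$ gives a compactly supported Legendrian isotopy, which extends to a compactly supported contact isotopy. We may therefore modify $\kappa$ so that $\kappa^{-1}(\Lambda_0)$ has front $z=\pm g(x)$.

The map $(r,w)\mapsto\sqrt{r/\rho(w)}\,\kappa(w)$ identifies $(0,\infty)\times J^1\R^m$ with an open cone in $\C^n\setminus\{0\}$, and pulls $\lambda_0$ back to $r\alpha$. To a function $F(r,x)$ we associate the graph
\[
\Gamma_F:=\bigl\{(r,x,y,z)\,:\,y=r^{-1}\partial_xF,\ z=\partial_rF\bigr\}.
\]
On $\Gamma_F$ we have $r\alpha=d(r\partial_rF-F)$, so $\Gamma_F$ is Lagrangian. The points of $\Gamma_F\cap\Gamma_G$ correspond to the critical points of $F-G$. At such a point, the intersection of the two tangent spaces corresponds to the kernel of the Hessian. Over $\{x_1>0\}$, the part of $\R^n$ inside our cone consists of the \emph{upper sheet} $\Gamma_{rg}$ and the \emph{lower sheet} $\Gamma_{-rg}$.

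Since $m\geq2$, we can choose a round circle $C$ in the interior of $O$. Let $\chi:\R^m\to[0,1]$ be a smooth function, supported in the interior of $O$, such that:
\begin{itemize}
\item $\chi^{-1}(1)=C$, and the Hessian of $\chi$ is non-degenerate in the directions normal to $C$;
\item $\chi$ has no critical points in $\{0<\chi<1\}$.
\end{itemize}
A suitable function of the distance to $C$ will do. Given a smooth function $u:(0,\infty)\to[0,\infty)$, put
\[
F_u(r,x):=-rg(x)+2u(r)\chi(x).
\]
Let
\[
P_u:\R^n\setminus\{0\}\to\C^n\setminus\{0\}
\]
be the map that sends each point of the lower sheet to the point of $\Gamma_{F_u}$ with the same coordinates $(r,x)$, and is the inclusion elsewhere. This is a Lagrangian immersion.

\begin{lem}\label{lem:double}
The double points of $P_u$ are the intersections of the upper sheet with $\Gamma_{F_u}$ over the set $\{u'(r)=1\}\times C$. If $u'(r_0)=1$ and $u''(r_0)\neq0$, then along $\{r_0\}\times C$ the two tangent spaces meet in a line.
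\end{lem}

\begin{proof}
Each sheet is a graph, and the rest of $\R^n$ is unchanged. So we need only find the critical points of
\[
D:=rg-F_u=2(rg-u\chi)
\]
in $\{x_1>0\}$. Where $\chi=0$ we have $\partial_rD=2g>0$. Where $\chi>0$ we have $g=1$, and so
\[
\partial_rD=2(1-u'\chi),\qquad\partial_xD=-2u\,d\chi.
\]
At a critical point $u'\neq0$. Since $u\geq0$, this forces $u>0$. Hence $d\chi=0$, so $x\in C$, and then $u'=1$. Conversely, all such points are critical.

At these points the mixed derivatives $-2u'\,d\chi$ vanish. The Hessian of $D$ is therefore the direct sum of $-2u''$ and $-2u\operatorname{Hess}\chi$. If $u''\neq0$, its kernel is the tangent line to $C$.
\end{proof}

Write $P_*$ for the map $P_u$ with $u(r)=2r$. By Lemma \ref{lem:double} it is injective. It satisfies $P_*(\tau w)=\tau P_*(w)$ for $\tau>0$, so it parametrizes the cone over an embedded Legendrian sphere $\Lambda$.

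\begin{lem}\label{lem:loose}
The Legendrian $\Lambda$ is loose.
\end{lem}

\begin{proof}
In the chart $\kappa$, the front of $\Lambda$ has branches $g$ and $4\chi-g$. On $\{x_1>0\}$ their difference $2g-4\chi$ has $0$ as a regular value, and it is non-positive exactly on $N:=\{\chi\geq\frac12\}$.

Take a function $\phi$ defining an $N$-stabilization of $\Lambda_{\rm cu}$, with branches $h$ and $\phi-h$, and interpolate linearly between the two pairs of branches. The differences $2g-4\chi$ and $2h-\phi$ have the same sign everywhere, and both have positive outward derivative along $\partial N$. Thus $0$ is a regular value of each of their convex combinations. The interpolation is therefore a compactly supported isotopy of embedded Legendrians. So $\Lambda$ is Legendrian isotopic to an $N$-stabilization, and Theorem \ref{thm:loose} applies.
\end{proof}

Now fix two non-negative functions $u_-$ and $u_+$ such that
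\begin{align*}
u_-(r)&=0\ \text{ for small }r,& u_-(r)&=2r\ \text{ for large }r,\\
u_+(r)&=2r\ \text{ for small }r,& u_+(r)&=0\ \text{ for large }r.
\end{align*}
We require each of $u_\pm'$ to take the value $1$ at a single point $r_\pm$, with $u_\pm''(r_\pm)\neq0$. To arrange this, let $u_-'$ increase from $0$ to a value larger than $2$ and then decrease to $2$. Let $u_+'$ decrease from $2$ to a negative value and then increase to $0$. In each case adjust the overshoot to obtain the required integral.

Write $P_\pm:=P_{u_\pm}$. The map $P_-$ extends over the origin to a Lagrangian immersion of $\R^n$, and it agrees with $P_*$ outside a compact set. The map $P_+$ agrees with $P_*$ near the origin and with the inclusion outside a bounded set. By Lemma \ref{lem:double}, each of $P_\pm$ has exactly one circle of double points, along which the tangent spaces meet in a line.

\subsection*{Proof of Theorem \ref{thm:circle}}

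By Theorem \ref{thm:gromov}(2) there is an exact Lagrangian immersion $f:M\to\C^n$ that is regularly homotopic to an embedding. After a small Hamiltonian perturbation its double points are transverse, and then $I(f)=0$.

Choose $q_0\in M$ that is not a preimage of a double point. After a translation and a unitary map, $f(q_0)=0$, and near $0$ the image of $f$ is the graph over $\R^n$ of the differential of a function vanishing to second order. Cut this function off near $0$, and then dilate $f$. We may thus assume that there is a round ball $B$ centred at $0$, as large as we like, such that $f$ maps $f^{-1}(B)$ diffeomorphically onto $\R^n\cap B$. We use $f$ to identify these two discs. We take $B$ so large that the set on which $P_+$ differs from the inclusion, and its image under $P_+$, lie in a compact subset of the interior of $B$.

Define $f_+:M\setminus\{q_0\}\to\C^n\setminus\{0\}$ to be $P_+$ on the punctured disc and $f$ elsewhere. This is a proper Lagrangian immersion. It is exact, because it agrees with $f$ on the complement of the disc, and this complement is a deformation retract of $M\setminus\{q_0\}$. Near $q_0$ it parametrizes the tip of the cone over $\Lambda$. Its double points are those of $f$ together with the circle over $\{r_+\}\times C$.

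Add to $F_{u_+}$ a small function, supported near $\{r_+\}\times C$, whose restriction to this circle is a Morse function with two critical points. This replaces the circle by two transverse double points. They are intersections of the same two sheets, and they correspond to critical points whose Morse indices differ by one. Hence they cancel in the count defining $I$, and the perturbed immersion has index $I(f)=0$.

By Lemma \ref{lem:loose} and Theorem \ref{thm:caps}, there is a Lagrangian embedding
\[
f':M\setminus\{q_0\}\to\C^n\setminus\{0\}
\]
that agrees with $P_*$ on a punctured neighbourhood $V\setminus\{q_0\}$ of $q_0$, where $V$ is open. The compact set $f'(M\setminus V)$ avoids the origin, so it misses some ball $B'$ centred at $0$. For $\tau>0$ put
\[
P_-^\tau(w):=\tau P_-(w/\tau).
\]
Since $P_*$ is homogeneous, for small $\tau$ the map $P_-^\tau$ agrees with $P_*$ outside a compact subset of $V$, and it sends this compact set into $B'$. Define $j:M\to\C^n$ to be $P_-^\tau$ on $V$ and $f'$ elsewhere. Then $j$ is a Lagrangian immersion whose double points are exactly those of $P_-^\tau$.

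Thus $j$ has a double circle $(a',b')$. Here $a'$ and $b'$ are the copies of $\{\tau^2r_-\}\times C$ on the upper and lower sheets, both parametrized by the same parametrization of $C$. The flat disc bounded by $C$ gives an embedded spanning disc on each sheet, and these two discs are disjoint.

It remains to move $(a',b')$ to $(a,b)$. An ambient isotopy carries the parametrized disc of $a'$ to that of $a$. The complement of this disc is connected, so a second isotopy, supported in that complement, carries the image of the disc of $b'$ to the disc of $b$. We obtain a diffeomorphism $\psi$ of $M$ with $\psi\circ a'=a$ and $\psi\circ b'=b$. The immersion $j\circ\psi^{-1}$ has the double circle $(a,b)$. \qed

\section{Supercritical energy levels: the case $k\geq c_0$}

This short section contains the first statement of Theorem \ref{thm:main}, and the converse assertion in the second.

\subsection*{Proof of the first statement of Theorem \ref{thm:main}}

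Let $k\geq c_0$ and suppose that $W_k$ embeds. Since $H$ is proper, every neighbourhood of $W_k$ contains $W_{k'}$ for some $k'>k$. As $k'>c_0$, the set $W_{k'}$ contains the graph of a closed $1$-form. The image of this graph is a Lagrangian copy of $M$ in $\C^n$.

Conversely, let $j:M\to\C^n$ be a Lagrangian embedding. Then its extension $J$ is injective near the zero section. For small $\varepsilon$, the map $J_\varepsilon$ of \eqref{eq:rescale} therefore embeds a neighbourhood of $W_k$. \qed

\begin{lem}\label{lem:necessary}
If $k\geq e_0$ and $W_k$ embeds, then $M$ has a totally real embedding in $\C^n$.
\end{lem}

\begin{proof}
Let $s(q)$ be the minimum point of $H$ on $T_q^*M$. This is a smooth section with values in $W_k$. If $\Phi$ is a symplectic embedding of a neighbourhood of $W_k$, then $\Phi\circ s$ is an embedding of $M$.

Both $ds$ and the Levi-Civita horizontal lift along $s$ are right inverses to the differential of the projection $T^*M\to M$. The linear homotopy between them therefore consists of injective maps. The horizontal lift has Lagrangian image. Applying $d\Phi$, we see that $d(\Phi\circ s)$ is homotopic through injective maps to a bundle map with Lagrangian, hence totally real, image. Now apply Theorem \ref{thm:gromov}(1).
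\end{proof}

\section{Subcritical energy levels: the case $k<c_u$}

\subsection*{Separating the two branches}

The next proposition holds for an arbitrary compact set.

\begin{prop}\label{prop:separate}
Let $j:M\to\C^n$ be a Lagrangian immersion with double circle $(a,b)$, and let $W\subset T^*M$ be compact. Suppose that
\begin{equation}\label{eq:separate}
p(\dot a(t))\neq p'(\dot b(t))\qquad\text{whenever }(a(t),p)\in W\text{ and }(b(t),p')\in W.
\end{equation}
Then $W$ embeds.
\end{prop}

\begin{proof}
An immersion that is injective on a compact set is an embedding near that set. So it suffices to prove that $J_\varepsilon$ is injective on $W$ for small $\varepsilon$.

Put $V_q(p):=\frac{d}{d\varepsilon}\big|_{\varepsilon=0}J(q,\varepsilon p)\in\C^n$. Uniformly on $W$ we have
\begin{equation}\label{eq:taylor}
J(q,\varepsilon p)=j(q)+\varepsilon V_q(p)+O(\varepsilon^2).
\end{equation}
Since $J^*\omega_0=dp\wedge dq$, we also have
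\begin{equation}\label{eq:pairing}
\omega_0\bigl(V_q(p),d_qj(v)\bigr)=p(v)\qquad\text{for }v\in T_qM.
\end{equation}

Suppose that injectivity fails along a sequence $\varepsilon_i\to0$. Then there are points $(q_i,p_i)\neq(q_i',p_i')$ of $W$ with
\begin{equation}\label{eq:collision}
J(q_i,\varepsilon_ip_i)=J(q_i',\varepsilon_ip_i').
\end{equation}
Passing to a subsequence, we may assume that they converge to points $(q,p)$ and $(q',p')$ of $W$. Then $j(q)=j(q')$. We cannot have $q=q'$, because $J$ is injective near $(q,0)$. After exchanging the two sequences if necessary, $q=a(t)$ and $q'=b(t)$ for some $t$.

Define $G:M\times M\to\C^n$ by $G(x,x'):=j(x)-j(x')$. It vanishes on the circle
\[
Z:=\{(a(s),b(s))\,:\,s\in\T\}.
\]
By the second condition in the definition of a double circle, the kernel of $dG$ along $Z$ is exactly $TZ$. Hence near $Z$ the distance to $Z$ is at most a constant times $|G|$. By \eqref{eq:taylor} and \eqref{eq:collision}, $G(q_i,q_i')=O(\varepsilon_i)$. So there are $t_i\to t$ such that $q_i$ and $q_i'$ lie within distance $O(\varepsilon_i)$ of $a(t_i)$ and $b(t_i)$ respectively. Therefore
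\[
j(q_i)=j(a(t_i))+\xi_i+O(\varepsilon_i^2),\qquad
j(q_i')=j(b(t_i))+\xi_i'+O(\varepsilon_i^2),
\]
where $\xi_i\in dj(T_{a(t_i)}M)$ and $\xi_i'\in dj(T_{b(t_i)}M)$. Since $j(a(t_i))=j(b(t_i))$, equation \eqref{eq:collision} becomes
\[
\xi_i+\varepsilon_iV_{q_i}(p_i)=\xi_i'+\varepsilon_iV_{q_i'}(p_i')+O(\varepsilon_i^2).
\]

The vector $w_i:=dj(\dot a(t_i))=dj(\dot b(t_i))$ lies in both Lagrangian planes, so
\[
\omega_0(\xi_i,w_i)=\omega_0(\xi_i',w_i)=0.
\]
Pair the preceding equation with $w_i$, divide by $\varepsilon_i$, and let $i\to\infty$. By \eqref{eq:pairing} we obtain $p(\dot a(t))=p'(\dot b(t))$, which contradicts \eqref{eq:separate}.
\end{proof}

\subsection*{Proof of the second statement of Theorem \ref{thm:main}}

We first isolate the property of subcritical sublevels that we use.

\begin{defn}
A compact set $W\subset T^*M$ is \emph{negative along} a smooth loop $\gamma:\T\to M$ if there is a continuous function $\ell:\T\to\R$ with $\int_0^1\ell\,dt<0$ such that $p(\dot\gamma(t))\leq\ell(t)$ whenever $(\gamma(t),p)\in W$.
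\end{defn}

\begin{thm}\label{thm:stronger}
Suppose that $n\geq3$ and that $M$ has a totally real embedding in $\C^n$. Then every compact set $W\subset T^*M$ that is negative along some unknot embeds.
\end{thm}

\begin{proof}
Let $W$ be negative along the unknot $a$, and let $\ell$ be as in the definition. Choose $R$ with $|p|\leq R$ on $W$. Fix an embedded disc bounded by $a$. Let $b$ be the boundary of a second embedded disc, disjoint from the first and so small that
\[
\int_0^1\bigl(\ell(t)+R|\dot b(t)|\bigr)\,dt<0.
\]
The integrand is continuous and has negative mean. Hence there is a smooth function $\beta:\T\to\R$ with
\[
\ell(t)+R|\dot b(t)|+\beta'(t)<0\qquad\text{for all }t.
\]
Since $a$ is embedded and disjoint from $b$, there is $\varphi\in C^\infty(M)$ that satisfies $\varphi\circ a=\beta$ and vanishes near $b$.

Let $W'$ be the image of $W$ under the symplectomorphism $(q,p)\mapsto(q,p+d_q\varphi)$. If $(a(t),p)$ and $(b(t),p')$ belong to $W'$, then
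\[
p(\dot a(t))\leq\ell(t)+\beta'(t)<-R|\dot b(t)|\leq p'(\dot b(t)).
\]
Thus $W'$ satisfies \eqref{eq:separate}. Theorem \ref{thm:circle} provides a Lagrangian immersion with double circle $(a,b)$. By Proposition \ref{prop:separate}, $W'$ embeds, and hence so does $W$.
\end{proof}

Now let $n\geq4$ and $k<c_u$, and suppose that $M$ has a totally real embedding in $\C^n$. Take $T$ and $\gamma$ as in Lemma \ref{lem:mane}(1). Inequality \eqref{eq:negative} persists under $C^1$-small perturbations, so we may assume that $\gamma$ is embedded. Being contractible, it is then an unknot. For $(\gamma(t),p)\in W_k$, inequality \eqref{eq:fenchel} with $v=\dot\gamma(t)/T$ gives
\[
p(\dot\gamma(t))\leq T\bigl(L(\gamma(t),\dot\gamma(t)/T)+k\bigr).
\]
By \eqref{eq:negative}, $W_k$ is negative along $\gamma$, so it embeds by Theorem \ref{thm:stronger}. The converse assertion is Lemma \ref{lem:necessary}. \qed

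Corollary \ref{cor:amenable} follows from Theorem \ref{thm:main} and Lemma \ref{lem:mane}(2).

\subsection*{Proof of Theorem \ref{thm:forms}}

Write $\sigma=d\theta$. Since $\sigma$ does not vanish identically, there is a small embedded oriented disc over which its integral is negative. The boundary of this disc is an unknot $\gamma$ with $\int_\gamma\theta<0$. The graph of $\theta$ is therefore negative along $\gamma$, with $\ell=\theta(\dot\gamma)$.

By Theorem \ref{thm:stronger}, a neighbourhood of the graph has a symplectic embedding $\Phi$ into $\C^n$. Regard $\theta$ as a map $M\to T^*M$, so that $\theta^*\lambda=\theta$. Then $\iota:=\Phi\circ\theta$ is an embedding, and
\[
\iota^*\omega_0=\theta^*d\lambda=d\theta=\sigma.\qed
\]

\begin{rem*}
The same unknot handles low energies in dimension three. For $H=\frac12|p-\theta|^2$ we may take $\ell=\theta(\dot\gamma)+\sqrt{2k}\,|\dot\gamma|$, whose integral is negative for small $k$. So on every closed orientable $3$-manifold, all sufficiently low sublevels of a non-zero exact magnetic field embed in $\C^3$. Closer to $c_u$, the loop given by Lemma \ref{lem:mane} may be knotted, and our argument does not apply to it.
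\end{rem*}

\end{document}
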